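\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amssymb, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\title[The Oberly--Sumner theorem for locally finite graphs]{A short proof of the Oberly--Sumner theorem for locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuer, and independently Hamann, Lehner and Pott, showed that locally finite, connected, locally connected, claw-free graphs with at least three vertices have Hamilton circles. We give a short proof of this theorem. It rests on one finite lemma, which removes repeated vertices from a closed walk while keeping the walk non-crossing.
\end{abstract}

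\maketitle

\section{Introduction}

Some sufficient conditions for a Hamilton cycle in a connected graph can be checked one neighbourhood at a time. A classical example combines the following two properties. A graph is \textit{locally connected} if the neighbours of any vertex induce a connected subgraph, and it is \textit{claw-free} if no vertex has three pairwise non-adjacent neighbours. Oberly and Sumner proved:

\begin{theorem}\label{finite}\cite[Thm.\ 1]{ObSu}
A finite connected graph with at least three vertices has a Hamilton cycle if it is locally connected and claw-free.
\end{theorem}

For a locally finite connected graph $G$, the role of cycles is played by the circles in its Freudenthal compactification $|G|$, see \cite{diestel, DK}. A circle through all vertices is a \textit{Hamilton circle}. Stein \cite[Question 5.1.3]{stein} asked whether Theorem~\ref{finite} remains true in this setting. This was confirmed by Heuer \cite{heuer} and, independently, by Hamann, Lehner and Pott \cite{HLP}.

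\begin{theorem}\label{main}\cite{HLP, heuer}
A locally finite connected graph with at least three vertices has a Hamilton circle if it is locally connected and claw-free.
\end{theorem}

Both proofs enlarge a single finite cycle by local extension steps. The difficulty is to steer these steps so that the limit passes through each end only once. In \cite{heuer} this takes an analysis of minimal separators, a six-part invariant that is updated after every step, and a limit lemma based on end degrees.

The proof given here needs no steering. Given a cycle $C$, we first build a separate cycle for each component of $G-N[C]$. We attach all these cycles to $C$ by doubled edges and then shorten the resulting closed walk to a cycle. The only invariant is that the pieces do not interleave. The same shortening lemma also produces the separate cycles, and it yields Theorem~\ref{finite} on the way. The only result we use without proof is the description of the topological cycle space by finite cuts (Theorem~\ref{cycspace}).

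Several ingredients come from earlier work. The two exchanges in the proof of Lemma~\ref{shorten} are adapted from Oberly and Sumner \cite{ObSu}, compare \cite[Lemma~4.1]{heuer}. Shortest spanning closed walks were used by Jackson and Wormald \cite{JW} in their study of $K_{1,r}$-free graphs. Taking a limit of cycles that meet suitable cuts exactly twice follows \cite{heuer}, and our criterion for the limit to be a circle is due to K\"undgen, Li and Thomassen \cite{KLT}. Li \cite[Section~5.1]{li} builds outer pieces first and joins them afterwards in a construction for cubic graphs. Non-crossing partitions go back to Kreweras \cite{kreweras}. What we add is that shortening can preserve the non-crossing property, and that this property alone provides the cuts.

Section~2 fixes notation and Section~3 collects three general facts. Theorem~\ref{main} is proved in Section~4.

\section{Basic definitions and notation}

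Undefined terms, including the space $|G|$, are as in \cite{diestel}. Throughout, $G=(V,E)$ is a simple, locally finite, connected graph. Paths and cycles are finite.

For $X \subseteq V$, let $N_k[X]$ be the set of vertices at distance at most $k$ from $X$. We put $N[X] = N_1[X]$ and $N(X) = N[X] \setminus X$, and use the same notation for single vertices and for subgraphs. The \textit{cut} $\delta(X)$ is the set of edges between $X$ and $V \setminus X$. We write $x \simeq y$ if the vertices $x$ and $y$ are equal or adjacent.

A \textit{circle} is a subspace of $|G|$ homeomorphic to $S^1$. The set of edges contained in a circle is a \textit{circuit}.

A \textit{word} is a finite sequence of vertices. To \textit{rotate} a word is to shift its entries cyclically. A \textit{tour} is a word $v_1 \ldots v_n$ with $n \geq 1$ and
\[ v_1 \simeq v_2 \simeq \dots \simeq v_n \simeq v_1 . \]
Its \textit{edges} are the edges of $G$ that join cyclically consecutive entries. A tour is \textit{simple} if it repeats no vertex. We identify simple tours on at least three vertices with cycles.

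A \textit{colouring} assigns a colour to each vertex of $G$, with no restriction. Given a colouring, a word is \textit{non-crossing} if it has no four entries, consecutive or not, whose colours read $\alpha, \beta, \alpha, \beta$ with $\alpha \neq \beta$.

\section{Toolkit}

We start with a standard theorem of Diestel and K\"uhn, which can also be found in \cite[Ch.~8]{diestel}.

\begin{theorem}\label{cycspace}\cite{DK}
A set of edges of a locally finite connected graph is a disjoint union of circuits if and only if it meets every finite cut in an even number of edges.
\end{theorem}

The criterion of K\"undgen, Li and Thomassen follows in a few lines.

\begin{lemma}\label{criterion}\cite{KLT}
A set $F \subseteq E$ is the circuit of a Hamilton circle if it has the following properties:
\begin{enumerate}[\normalfont(i)]
\item Every vertex is incident with an edge of $F$.
\item $F$ meets every finite cut in an even number of edges.
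\item For any distinct $e, f \in F$, some finite cut $D$ satisfies $D \cap F = \{e, f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i), (ii) and Theorem~\ref{cycspace}, there is a non-empty circuit $Z \subseteq F$. Fix $e \in Z$. For any other $f \in F$, the cut $D$ from (iii) satisfies $e \in D \cap Z \subseteq \{e,f\}$. As $|D \cap Z|$ is even by Theorem~\ref{cycspace}, we get $f \in Z$. So $F = Z$, and the corresponding circle contains all vertices by~(i).
\end{proof}

Next we list the operations on words that we shall use.

\begin{proposition}\label{words}
A non-crossing word remains non-crossing if we
\begin{enumerate}[\normalfont(i)]
\item rotate it, reverse it, delete an entry, or replace an entry $x$ by $xx$;
\item insert, as one block, a non-crossing word that shares no colour with it.
\end{enumerate}
\end{proposition}

\begin{proof}
Rotating or reversing a pattern $\alpha, \beta, \alpha, \beta$ gives a pattern of the same kind, and no such pattern uses both entries of $xx$. This gives (i). In (ii), a pattern would have to use one old colour and one colour of the block. But no old entry lies between two entries of the block.
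\end{proof}

\section{Locally connected claw-free graphs}

From now on, $G$ is also locally connected and claw-free. The first lemma is the core of the proof.

\begin{lemma}\label{shorten}
Fix a colouring. Let $T$ be a non-crossing tour and let $U \subseteq V$ contain all vertices that $T$ repeats. Suppose that each vertex of $N[U]$ lies on $T$ and is the only vertex of its colour. Then there is a simple non-crossing tour with vertex set $V(T)$ that contains every edge of $T$ with no endvertex in $N[U]$.
\end{lemma}

\begin{proof}
Call a tour \textit{admissible} if it is non-crossing, has vertex set $V(T)$, repeats only vertices of $U$, and contains every edge of $T$ with no endvertex in $N[U]$. Thus $T$ is admissible. Suppose for a contradiction that a shortest admissible tour $W$ repeats a vertex $v$. Then $v \in U$, and after a rotation we have
\[ W = vP_1\, vP_2 \ldots vP_m \]
with $m \geq 2$ and words $P_i$ that avoid $v$. No $P_i$ is empty, since otherwise we could delete a copy of $v$. We call the $P_i$ \textit{petals}, and the first and last vertex of a petal its \textit{tips}. All tips lie in $N(v)$.

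Since $W$ is non-crossing and no other vertex has the colour of $v$, distinct petals share no colour. Hence \textit{permuting, reversing and rotating petals keeps the word non-crossing}: the result arises from $v \ldots v$ by inserting the new petals one at a time, so Proposition~\ref{words} applies. Moreover, every edge lost in the changes below has an endvertex in $N[v] \subseteq N[U]$, so the condition on edges is never violated.

\begin{claim}
Tips of distinct petals are non-adjacent, and every petal is a tour.
\end{claim}

If tips $a$ and $b$ of distinct petals were adjacent, we could permute and reverse petals to make $avb$ consecutive, and then delete this copy of $v$. This would give a shorter admissible tour. Now consider the two tips of one petal and a tip of another. They are not three pairwise non-adjacent neighbours of $v$, so the first two are equal or adjacent. This proves Claim~1.

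\medskip

As $G[N(v)]$ is connected, it contains a path $Q$ whose endvertices $a$ and $b$ are tips of distinct petals. Among all shortest admissible tours $W$ that repeat $v$, and all such paths $Q$, choose a pair with $Q$ as short as possible. After permuting and reversing petals, $a$ is the first entry of $P_1$.

Let $z$ be the successor of $a$ on $Q$. By Claim~1 we have $z \neq b$, so the paths $az$ and $Q-a$ are both shorter than $Q$. Hence $z$ is not a tip. But $z$ lies on $W$, because $z \in N[U]$. So some petal $P_i$ has three consecutive entries $xzy$. In each of two cases we turn $z$ into a tip.

\begin{case}
$x \simeq y$.
\end{case}

Deleting this entry $z$ leaves a shorter non-crossing tour. That tour is not admissible, so it no longer contains $z$, and hence has no entry of the colour of $z$. Insert $z$ between the initial entries $v$ and $a$. By Proposition~\ref{words}~(ii), we obtain an admissible tour of the same length as $W$. In it, $z$ is a tip of the first petal and $b$ is still a tip of another. So $Q-a$ contradicts the choice of $W$ and $Q$.

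\begin{case}
$x \not\simeq y$.
\end{case}

Now $x$, $y$ and $v$ are distinct neighbours of $z$. As $G$ is claw-free, $v$ is adjacent to some $z' \in \{x,y\}$. By Claim~1 the petal $P_i$ is a tour. Rotate it so that its tips become $z$ and $z'$, and leave the other petals unchanged. This turns $W$ into an admissible tour of the same length. The path $Q-a$ if $i=1$, or the path $az$ if $i \neq 1$, contradicts the choice of $W$ and $Q$.
\end{proof}

We apply Lemma~\ref{shorten} twice. The first application provides the pieces that will be attached to a given cycle.

\begin{lemma}\label{pieces}
If $A \subseteq V$ is finite and non-empty and $G[A]$ is connected, then there is a simple tour with vertex set $N[A]$.
\end{lemma}

\begin{proof}
Give all vertices distinct colours, and start with a tour consisting of one vertex of $A$. As long as some $u \in A$ on the tour has a neighbour $w$ off the tour, replace one entry $u$ by $uwu$. We end with a tour on $N[A]$ that repeats only vertices of $A$. It is non-crossing by Proposition~\ref{words}, so Lemma~\ref{shorten} applies with $U = A$.
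\end{proof}

For finite $G$, taking $A = V$ gives Theorem~\ref{finite}.

The second application joins the pieces. Call a vertex $x$ of a cycle $C$ \textit{deep} if $N_2[x] \subseteq V(C)$, and call an edge of $C$ \textit{deep} if both its endvertices are deep.

\begin{lemma}\label{step}
For every cycle $C$ of $G$ there is a cycle $C'$ such that:
\begin{enumerate}[\normalfont(i)]
\item $N_5[C] \subseteq V(C')$.
\item Every deep edge of $C$ is an edge of $C'$.
\item For any distinct deep edges $e, f$ of $C$, there is a cut $D$ of $G$ such that $D \cap E(C') = \{e,f\}$ and every edge of $D$ has an endvertex in $N_2[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is locally finite and connected, $G - N[C]$ has finitely many components $K_1, \ldots, K_k$, where $k = 0$ is allowed, and $\emptyset \neq N(K_j) \subseteq N(C)$ for each~$j$. As in \cite[Lemma~3.10]{heuer}, the sets $N[K_j]$ are pairwise disjoint: a vertex in two of them would have three pairwise non-adjacent neighbours, one on $C$ and one in each of the two components.

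For each $j$, choose a finite set $A_j \subseteq V(K_j)$ that contains $V(K_j) \cap N_5[C]$ and induces a connected subgraph. Then $N(K_j) \subseteq N[A_j] \subseteq N[K_j]$. Take a simple tour on each $N[A_j]$ by Lemma~\ref{pieces}, and a one-vertex tour for each vertex of $N(C)$ not yet covered. We call these tours the \textit{pieces}. They are disjoint from each other and from $C$, each of them meets $N(C)$, and together with $C$ they cover $N_5[C]$.

Give colour $0$ to the deep vertices of $C$, and colour $j$ to the vertices of
\[ Y_j = V(K_j) \setminus N_2[C] \qquad (1 \leq j \leq k). \]
Give every other vertex a colour of its own. On $C$, and on each piece, at most one colour occurs more than once. So these tours are non-crossing. No two of them share a colour.

Starting from $C$, attach the pieces one by one as follows. Rotate the piece to the form $wP$ with $w \in N(C)$ and $P$ possibly empty. Choose a neighbour $u$ of $w$ on $C$, and replace one entry $u$ of the current tour by
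\[ u\; wPw\; u . \]
The final tour $T$ is non-crossing by Proposition~\ref{words}. It contains $N_5[C]$ and all edges of $C$. Every vertex it repeats lies in the set $U$ of endvertices of edges in $\delta(V(C))$.

A vertex of $N[U]$ has distance at most $2$ from both $V(C)$ and $V \setminus V(C)$. So it lies on $T$, belongs to no $Y_j$ and is not deep. In particular, it is the only vertex of its colour. Lemma~\ref{shorten} therefore turns $T$ into a non-crossing cycle $C'$ that satisfies (i) and~(ii).

For (iii), let $R$ and $R'$ be the two paths obtained from $C'$ by deleting the edges $e$ and $f$. Their endvertices have colour $0$. No $Y_j$ meets both paths, since otherwise going along $R$ and then along $R'$ would show the colours $0, j, 0, j$. Let $M$ be the union of $V(R)$ and all sets $Y_j$ that meet $R$. Then $M \cap V(C') = V(R)$, so the cut $D = \delta(M)$ meets $E(C')$ exactly in $e$ and $f$. An edge with no endvertex in $N_2[C]$ has both endvertices in the same set $Y_j$. As $Y_j$ is contained in $M$ or disjoint from $M$, such an edge is not in $D$.
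\end{proof}

It remains to iterate Lemma~\ref{step}.

\begin{proof}[Proof of Theorem~\ref{main}]
Some vertex of $G$ has at least two neighbours, and by local connectedness it lies on a triangle $C_0$. For $n \geq 0$, obtain $C_{n+1}$ from $C_n$ by Lemma~\ref{step}. Since $G$ is connected, the sets $V(C_n)$ increase to $V$. Let $F_n$ be the set of deep edges of $C_n$. By Lemma~\ref{step}~(i) and~(ii) we have $F_0 \subseteq F_1 \subseteq \cdots$, so the set $F = \bigcup_n F_n$ has at most two edges at each vertex.

By Lemma~\ref{step}~(i), all vertices of $N_3[C_n]$ are deep vertices of $C_{n+1}$. Thus, at any vertex of $N_2[C_n]$, both edges of $C_{n+1}$ belong to $F$. Consequently,
\begin{equation}\label{agree}
F \text{ and } C_{n+1} \text{ have the same two edges at every vertex of } N_2[C_n].
\end{equation}

We check the three conditions of Lemma~\ref{criterion}. The first is immediate from \eqref{agree}. By \eqref{agree} again, a finite cut meets $F$ in the same edges as it meets the cycle $C_{n+1}$ once $n$ is large, and hence in an even number of edges. Finally, let $e, f \in F$ be distinct. Choose $n$ with $e, f \in F_n$, and take the cut $D$ given by Lemma~\ref{step}~(iii) for $C = C_n$. Each of its edges has an endvertex in the finite set $N_2[C_n]$. So $D$ is finite, and \eqref{agree} gives
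\[ D \cap F = D \cap E(C_{n+1}) = \{e,f\}. \]
By Lemma~\ref{criterion}, $F$ is the circuit of a Hamilton circle of $G$.
\end{proof}

For consequences of Theorem~\ref{main} concerning squares of graphs, line graphs and chordal graphs, see \cite[Section~4]{heuer}.

\end{document}
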